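\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Critical levels of stratified shear flows]{Flexibility and rigidity at critical levels of stratified shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

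\begin{abstract}
We determine the regularity threshold for traveling waves with a critical level near stably stratified shear flows of the 2D inviscid Boussinesq equations. For every positive Richardson number and $1<p<\infty$, non-shear waves accumulate at the shear flow, in $C^1$ for the velocity and in $W^{s,p}$ for the buoyancy, if and only if $s\le 1+\frac1p$. In the infinite channel the waves can be chosen smooth and exponentially localized, although they may resonate with arbitrarily many internal waves. On the rigid side we prove a local theorem that needs no smallness, periodicity or boundary condition: a $C^1$ traveling wave is a shear flow around any critical point where the Richardson number is positive and finite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A wave in a stratified current has a critical level wherever the current moves at the speed of the wave. This paper is about exact traveling waves with such a level.

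Consider the 2D inviscid Boussinesq equations for the velocity $u=(u_1,u_2)$, the buoyancy $\theta$ and the pressure $P$:
\begin{equation}\label{eq:B}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla P=\theta e_2,\\
\p_t\theta+u\cdot\nabla\theta=0,\qquad \Div u=0.
\end{cases}
\end{equation}
A \emph{traveling wave with speed $c$} is a solution depending only on $(x-ct,y)$. It is a \emph{shear flow} if $u_2=\p_xu_1=\p_x\theta=0$. The vorticity is $\om=\p_yu_1-\p_xu_2$.

On $\Om=\R\times I$ we fix a shear flow $u=(U(y),0)$, $\theta=\Theta(y)$ and a speed $c$, in one of two settings.
\begin{itemize}
\item[(H1)] $I$ is a compact interval, $U,\Theta\in C^\infty(I)$, and $\Theta'>0$. The set of critical levels $Z=\{U=c\}$ is nonempty and lies in the interior of $I$, and $U'\neq0$ on $Z$.
\item[(H2)] $I=\R$, $U=y$, $\Theta=Jy$ with $J>0$, and $c\in\R$. Here $Z=\{c\}$.
\end{itemize}
The flow in (H2) is the stratified Couette flow. In (H1) the velocity need not be monotone, and the Richardson number $\Theta'/(U')^2$ may have any size.

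\begin{question}\label{q1}
In which topologies is $(U,\Theta)$ a limit of non-shear traveling waves with speed $c$? Can these waves be localized in $x$?
\end{question}

There is a companion question that involves no background flow.

\begin{question}\label{q2}
Can a non-shear traveling wave, of any amplitude, have nonzero shear and strictly stable stratification at a point where $u_1=c$?
\end{question}

\subsection{Motivation}
The first reason to ask these questions is inviscid damping. For the homogeneous Couette flow, Lin and Zeng \cite{LZ} showed that non-shear steady states obstruct damping for vorticity in $H^s$ with $s<\frac32$, and that the obstruction disappears for $s>\frac32$. For the stratified Couette flow, linear damping was proved in \cite{YL,BCD,CN}. Nonlinear damping on $\T\times\R$ up to time $\ep^{-2}$ was proved in \cite{BBCD}, for $J>\frac14$ and Gevrey data of size $\ep$. Question \ref{q1} asks for the stratified version of the Lin--Zeng threshold.

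The second reason is the classical theory of critical levels. Linear theory excludes growing modes when the Richardson number exceeds $\frac14$ \cite{Miles,Howard}, and predicts that internal waves are then absorbed at the critical level \cite{BB}. Yet formal nonlinear theory \cite{KM} and viscous computations \cite{PCK} find steady billows above $\frac14$. Our results show that the value $\frac14$ does not decide whether exact inviscid waves exist. What decides is whether the buoyancy gradient is allowed to vanish at the critical level.

\subsection{Existence of traveling waves}
Distances are measured uniformly in $x$. For $s\ge0$ and $1<p<\infty$ put
\begin{gather*}
\|g\|_{s,p}=\sup_{a\in\R}\|g\|_{W^{s,p}((a,a+1)\times I)},\\
d_{s,p}(u,\theta)=\|u-(U,0)\|_{C^1(\Om)}+\|\theta-\Theta\|_{s,p}.
\end{gather*}

\begin{theorem}[Flexibility: solitary waves]\label{thm:sol}
Assume {\rm(H1)}. There are $C^\infty$ non-shear traveling waves $(u^n,\theta^n)$ with speed $c$, tangent to $\p\Om$, such that for all $1<p<\infty$ and $0\le s<1+\frac1p$,
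\begin{equation}\label{eq:conv}
d_{1+\frac1p,\,p}(u^n,\theta^n)\to0,\qquad \|\om^n-U'\|_{s,p}\to0.
\end{equation}
Each wave has the following properties.
\begin{itemize}
\item Localization: it converges exponentially as $x\to\pm\infty$ to a shear flow, which is the same at both ends.
\item Trapped core: it has closed streamlines.
\item No overturning: $\p_y\theta^n\ge0$ in $\Om$.
\end{itemize}
\end{theorem}

The next theorem covers the periodic channel and the cylinder $\T\times\R$.

\begin{theorem}[Flexibility: periodic waves]\label{thm:per}
Assume {\rm(H1)} or {\rm(H2)}. There are $C^\infty$ non-shear traveling waves $(u^n,\theta^n)$ with speed $c$, $2\pi$-periodic in $x$, tangent to $\p\Om$ and with $\p_y\theta^n\ge0$, such that \eqref{eq:conv} holds for all $1<p<\infty$ and $0\le s\le1+\frac1p$. If $U$ is affine, it holds for all $s\ge0$.
\end{theorem}

\begin{remark}
The far field of the solitary waves is a small perturbation of $(U,\Theta)$, which is why the norms are uniformly local. If the Richardson number exceeds $\frac14$ at a critical level, the number of linear internal waves with speed $c$ on this far field tends to infinity with $n$. The solitary waves radiate into none of them.
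\end{remark}

\subsection{Triviality of traveling waves}
The answer to Question \ref{q2} is negative, for a purely local reason.

\begin{theorem}[Rigidity: one critical point]\label{thm:loc}
Let $D\subset\R^2$ be open and connected, and let $(u,\theta,P)\in C^1(D)$ be the profile of a traveling wave with speed $c$. Suppose that at some point $z_0\in D$,
\begin{equation}\label{eq:crit}
u_1=c,\qquad \p_yu_1\ne0,\qquad \p_y\theta>0.
\end{equation}
Then the wave is a shear flow near $z_0$, and on every component of $\{u\ne(c,0)\}$ whose closure contains $z_0$. If in addition \eqref{eq:crit} holds at every point where $u=(c,0)$, the wave is a shear flow in $D$.
\end{theorem}

In particular, if $\p_y\theta>0$ and $\p_yu_1\ne0$ throughout $D$, the speed of a non-shear wave lies outside the range of $u_1$. For $1+\frac1p<s\le1+\frac2p$ the space $W^{s,p}$ does not embed in $C^1$, but rigidity persists.

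\begin{theorem}[Rigidity: Sobolev scale]\label{thm:sob}
Assume {\rm(H1)} or {\rm(H2)}, and let $1<p<\infty$, $s>1+\frac1p$. There is $\ep>0$ such that every traveling wave on $\Om$ with speed $c$ and $d_{s,p}(u,\theta)\le\ep$ is a shear flow. Under {\rm(H2)}, $\ep$ does not depend on $c$.
\end{theorem}

\begin{remark}
Together these theorems say that non-shear waves with speed $c$ accumulate at $(U,\Theta)$ in $d_{s,p}$ if and only if $s\le1+\frac1p$. Critical levels on a wall, or with $U'=0$, are not treated here.
\end{remark}

\begin{remark}
Theorem \ref{thm:loc} uses no boundary condition, so it applies over topography and under a free surface. It also holds for the Euler equations with gravity $g$ and variable density $\varrho>0$, with $\p_y\varrho<0$ in place of $\p_y\theta>0$. Indeed, Yih's substitution \cite{Yih} $(u,\varrho)\mapsto(\sqrt\varrho\,(u-ce_1),-g\varrho)$ turns their traveling waves into steady solutions of \eqref{eq:B}.
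\end{remark}

\subsection{Related results}

\subsubsection*{Steady stratified flows}
The closest work is that of Nualart, Park and Pe\~nafiel-Tom\'as \cite{NPP} on steady Boussinesq flows in the periodic channel. They show that laminar flows are shear flows under a monotonicity condition on the density, and that non-shear laminar flows exist without it. They also prove flexibility and rigidity results near stratified shear flows, including stagnant ones. In the periodic channel our statements may overlap with theirs, and we claim no priority there. Our contribution lies in the solitary waves, in the local theorem for $C^1$ solutions in arbitrary domains, and in the exact threshold on the infinite channel and the cylinder. Liouville theorems for Boussinesq flows without stagnation appear in \cite{CDG}. Stratified water waves with critical layers, whose density is affine in the stream function, were constructed in \cite{EMM}.

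\subsubsection*{Regularity thresholds without gravity}
Guo, Luo and Qin \cite{GLQ} found the vorticity threshold $1+\frac1p$ for the homogeneous Couette flow in the infinite channel. We use two devices from their paper: a thin vortex lying along the critical level, and the restriction of $W^{s,p}$ functions to vertical lines. Traveling waves for variable density without gravity are studied in \cite{ZZ}. With gravity, the potential in the linearized equation has a double pole at the critical level, which cannot be treated as a small perturbation.

\subsection{Main ideas of the proof}

\subsubsection*{Flexibility via a non-radiating core}
A logarithmic cutoff is small in $W^{1/p,p}(\R)$. This lets us remove the stratification from a thin layer, and tune the spectrum of the linearized operator, at small cost. Periodic waves then bifurcate from the modified profile, following the strategy of \cite{LZ}.

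For solitary waves we place in this layer a vortex of length of order one, whose thickness and amplitude are of order $h$. As $h\to0$ it becomes a line source. As in the construction of Bernstein, Greene and Kruskal \cite{BGK}, the vorticity can be recovered from the source by Abel inversion, provided that the source generates a single potential well. The difficulty is that the source must also be orthogonal to all resonant internal waves. We meet both requirements by factoring the Green function at the critical level.

\subsubsection*{Rigidity via the flow angle}
In the frame of the wave, the angle $\alpha$ of the velocity satisfies $\Div(|u|^2\nabla\alpha)=\p_x\theta$. The homogeneous version of this identity was used by Hamel and Nadirashvili \cite{HN}. Near a point satisfying \eqref{eq:crit}, it is a perturbation of
\[
y^2\Delta\alpha+2y\p_y\alpha+J\alpha=0,
\]
where $J$ is the local Richardson number. For $J>0$ both indicial roots have negative real part. A bounded solution should therefore vanish to infinite order at $y=0$, and then vanish identically by unique continuation at infinity in the hyperbolic plane, as in Mazzeo \cite{Mazzeo}. Our coefficients are only continuous, so we prove both steps directly from one Carleman estimate.

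\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} introduces the modified profiles and the stream function equation.
\item Section \ref{sec:sol} derives Theorem \ref{thm:sol} from Proposition \ref{prop:core}, which is proved in Section \ref{sec:core}. Section \ref{sec:per} treats periodic waves.
\item Section \ref{sec:rig} contains the proofs of Theorems \ref{thm:loc} and \ref{thm:sob}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
By Galilean invariance we take $c=0$, so that all waves are steady. The steady equations are invariant under translations, under adding a constant to $\theta$ (with a hydrostatic change of $P$), and under
\begin{equation}\label{eq:scal}
(u,\theta,P)\mapsto(au,a^2\theta,a^2P),\qquad a\in\R\setminus\{0\}.
\end{equation}
We may therefore assume that $0\in Z$ and $U'(0)=1$. Under (H2), all speeds reduce in this way to the same problem.

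We write $Z_r=\{y:\dist(y,Z)\le r\}$ and $I^\pm=I\cap\{\pm y\ge0\}$. Fix $d>0$ so that the intervals forming $Z_{2d}$ are disjoint and interior to $I$. Stream functions are defined by $u=(\p_y\psi,-\p_x\psi)$, so $\om=\Delta\psi$.

\subsection{Function spaces}
Fractional Sobolev spaces carry the Gagliardo norm. We use the slicing inequality
\begin{equation}\label{eq:slice}
\int_a^{a+1}\|g(x,\cdot)\|_{W^{s,p}(I)}^p\,dx\le C\|g\|_{s,p}^p .
\end{equation}
It follows from Fubini's theorem for integer $s$, and by real interpolation in general; see \cite[Lemma 2.5]{GLQ}.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The smooth function $\chi_L(y)=\chi(L^{-1}\log\frac1{|y|})$ equals $1$ for $|y|\le e^{-2L}$ and $0$ for $|y|\ge e^{-L}$.

\begin{lemma}\label{lem:log}
For $1<p<\infty$ we have $\|\chi_L\|_{W^{1/p,p}(\R)}\to0$ as $L\to\infty$.
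\end{lemma}

\begin{proof}
The $L^p$ norm tends to zero. Since $\chi_L$ is even, the $p$-th power of its seminorm is at most four times the Gagliardo integral over $y,y'>0$. With $y=e^{-a}$ and $y'=e^{-a-b}$, this bound equals
\[
\iint\frac{|\chi(\frac{a+b}L)-\chi(\frac aL)|^p}{\sinh^2(b/2)}\,da\,db
\le L^{1-p}\|\chi'\|_{L^p}^p\int_\R\frac{|b|^p\,db}{\sinh^2(b/2)}.
\]
The last integral is finite because $p>1$.
\end{proof}

\subsection{Stream function formulation}

\begin{definition}
A pair $(V,T)$ of smooth functions on $I$ is a \emph{flat profile} if
\begin{itemize}
\item $V$ vanishes exactly on $Z$, $V'\ne0$ on $Z$, and $V'(0)=1$;
\item $T'\ge0$ on $I$, and $V''=T'=0$ near $Z$;
\item in case {\rm(H2)}, $(V,T)=(U,\Theta)$ for large $|y|$.
\end{itemize}
A sequence of flat profiles is \emph{approximating} if $V-U\to0$ in $W^{2+1/p,p}(I)$ and $T-\Theta\to0$ in $W^{1+1/p,p}(I)$ for all $1<p<\infty$.
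\end{definition}

The Taylor--Goldstein operator of a flat profile is
\[
\mathcal L=-\p_y^2+Q,\qquad Q=\frac{V''}V-\frac{T'}{V^2},
\]
with Dirichlet conditions. The potential $Q$ is smooth and vanishes near $Z$.

Let $\Psi(y)=\int_0^yV$, and choose $0<\delta<d/3$ with $V''=T'=0$ on $Z_{3\delta}$. Extend $V$ and $T$ smoothly a little beyond $I$. For $y\notin Z_\delta$ and small $|\phi|$, the implicit function theorem defines $Y=Y(y,\phi)$ by
\[
\Psi(Y)=\Psi(y)+\phi,\qquad |Y-y|<\delta/2.
\]
For these $y$ set
\begin{equation}\label{eq:F}
F(y,\phi)=V'(Y)-V'(y)+(y-Y)\frac{T'(Y)}{V(Y)},\qquad S(y,\phi)=T(Y).
\end{equation}
For $y\in Z_{2\delta}$ set $F=0$ and $S=T(y)$. The two definitions agree on the overlap. Thus $F$ and $S$ are smooth with bounded derivatives. Since $\p_\phi Y(y,0)=1/V(y)$,
\begin{equation}\label{eq:F2}
F(y,\phi)=Q(y)\phi+\phi^2F_2(y,\phi)
\end{equation}
with $F_2$ smooth. The next lemma is a form of Long's equation \cite{Long}.

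\begin{lemma}\label{lem:long}
Let $\phi\in C^\infty(\Om)$ vanish on $\p\Om$ and be small in $C^1$. Let $u$ have stream function $\psi=\Psi+\phi$, and let $\theta=S(y,\phi)$. Suppose that
\[
\Delta\phi=F(y,\phi)+\xi,\qquad u\cdot\nabla\xi=0.
\]
Then $(u,\theta)$ is a steady solution of \eqref{eq:B}, tangent to $\p\Om$, and $\p_y\theta\ge0$.
\end{lemma}

\begin{proof}
As $\Om$ is simply connected, it suffices to check that $u\cdot\nabla\theta=0$ and $u\cdot\nabla\om=-\p_x\theta$. For $y\in Z_{2\delta}$ this holds because $\theta$ and $\om-\xi$ are locally constant. Elsewhere $\Psi(Y)=\psi$, so $u\cdot\nabla Y=0$ and $u_2=-V(Y)\p_xY$. Hence $u\cdot\nabla\theta=0$ and
\[
u\cdot\nabla\om=u_2\frac{T'(Y)}{V(Y)}=-T'(Y)\p_xY=-\p_x\theta.
\]
In the same region $\p_yY=(V(y)+\p_y\phi)/V(Y)>0$, and $Y=y$ on $\p\Om$. So $Y\in I$ and $\p_y\theta=T'(Y)\p_yY\ge0$.
\end{proof}

\subsection{A spectral lemma}

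\begin{lemma}\label{lem:tune}
Let $(I',E)=(I,-1)$, or, under {\rm(H1)}, let $(I',E)=(I^+,0)$. There is an approximating sequence of flat profiles, equal to $(U,\Theta)$ outside $Z_d$, for which $E$ is a Dirichlet eigenvalue of $\mathcal L$ on $I'$. If $U$ is affine, then $V=U$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(-d,d)$ with $\zeta=1$ on $[-\frac d2,\frac d2]$. For $L'>2L$ and $0\le\lambda\le1$ define
\begin{align*}
V&=U-\sum_{z\in Z}\zeta(y-z)\int_z^y(y-t)\chi_L(t-z)U''(t)\,dt,\\
T&=\Theta-\sum_{z\in Z}\zeta(y-z)\int_z^y\chi_L(t-z)\Theta'(t)\,dt
+\lambda\zeta(y)\int_0^y(\chi_L-\chi_{L'})\,dt.
\end{align*}
By Lemma \ref{lem:log}, these converge to $(U,\Theta)$ in the required norms as $L\to\infty$, uniformly in $L'$ and $\lambda$. In particular $V\to U$ in $C^1$. Also $V=0$ and $V'=U'$ on $Z$. On $Z_{d/2}$ we have
\[
T'=\Big(1-\sum_{z\in Z}\chi_L(y-z)\Big)\Theta'+\lambda(\chi_L-\chi_{L'})\ge0,
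\]
and elsewhere $T'=\Theta'+O(e^{-L})$. So the profile is flat for large $L$.

Fix such an $L$, and let $\nu_j(\lambda)$ be the min-max values of $\mathcal L$ on $I'$. They are continuous in $\lambda$, and $\nu_j(0)$ does not depend on $L'$. Since $E$ lies below the essential spectrum, we can choose $j$ with $\nu_j(0)>E$.

For $\lambda=1$ we have $Q=-y^{-2}$ on $(e^{-L'},e^{-2L})$. The sharp constant in Hardy's inequality is $\frac14$, so some $g\in C_c^\infty(0,\infty)$ satisfies $\int(g')^2-y^{-2}g^2<0$. Take $j$ dilates of $g$ with disjoint supports in $(0,e^{-2L})$, so concentrated that their Rayleigh quotients for $-\p_y^2-y^{-2}$ are below $E$. For large $L'$ their supports lie in $(e^{-L'},e^{-2L})$, and then $\nu_j(1)<E$. Hence $\nu_j(\lambda)=E$ for some $\lambda\in(0,1)$.
\end{proof}

\section{Existence of solitary waves}\label{sec:sol}

In this section and the next we assume (H1). Let $\mu_1<\mu_2<\cdots$ be the eigenvalues of $\mathcal L$ on $I$, with real orthonormal eigenfunctions $\varphi_j$. Each negative eigenvalue $\mu_j=-k_j^2$ gives a steady linear internal wave $\varphi_j(y)\cos k_jx$.

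\begin{definition}
A flat profile is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\mu_j\ne0$ for all $j$;
\item[(A2)] $\varphi_j(0)\ne0$ whenever $\mu_j<0$;
\item[(A3)] the Green function $G$ of $\mathcal L$ satisfies $G(0,0)=\sum_j\varphi_j(0)^2/\mu_j>0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:adm}
There is an approximating sequence of admissible profiles.
\end{lemma}

\begin{proof}
Start from a profile of Lemma \ref{lem:tune} for which $0$ is an eigenvalue on $I^+$. Take nonzero smooth $q_\pm\ge0$ supported in $I^\pm\setminus Z_d$. We replace $T'$ by $T'+\lambda_-q_-+\lambda_+q_+$, keeping $T(0)$ fixed, with $\lambda_\pm\ge0$ arbitrarily small.

First let $\lambda_+=0$. The eigenvalues on $I^-$ are strictly decreasing in $\lambda_-$. We can therefore fix $\lambda_-$ so that none of them is a nonpositive eigenvalue on $I^+$. If $\varphi_j(0)=0$, then $\mu_j$ is an eigenvalue on both $I^+$ and $I^-$. This gives (A2).

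Let $g_+$ and $g_-$ be nonzero solutions of $g''=Qg$ vanishing at the upper and the lower end of $I$, respectively. Then $g_+(0)=0\ne g_-(0)$. So they are independent, which gives (A1). On $I^+$ the function $G(0,\cdot)$ is a nonzero multiple of $g_+$. Thus, at $\lambda_+=0$,
\[
G(0,0)=0,\qquad \p_{\lambda_+}G(0,0)=\int G(0,y)^2\frac{q_+}{V^2}\,dy>0.
\]
For small $\lambda_+>0$ we obtain (A3), while (A1) and (A2) persist.
\end{proof}

The main step of the construction is the following statement.

\begin{proposition}\label{prop:core}
Fix an admissible profile. There are $C,\gamma>0$ such that, for all small $h>0$, there exist $v\in C^\infty(\Om)$ and $f\in C^\infty(\R)$ with the following properties.
\begin{itemize}
\item $v=0$ on $\p\Om$, and
\begin{equation}\label{eq:v}
-\Delta v+Qv=\frac1hf\Big(v-\frac{y^2}{2h^2}\Big)+h^2v^2F_2(y,-h^2v).
\end{equation}
\item $|v|\le Ce^{-\gamma|x|}$ and $v(0,0)>0$.
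\item $f=0$ on $(-\infty,0]$, and $f$ is bounded in $C^2$ on compact sets, uniformly in $h$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sol} assuming Proposition \ref{prop:core}]
Fix an admissible profile and put
\[
\phi=-h^2v,\qquad \xi=hf\Big(v-\frac{y^2}{2h^2}\Big).
\]
By \eqref{eq:F2} and \eqref{eq:v}, $\Delta\phi=F(y,\phi)+\xi$. The function $\xi$ is supported in $|y|\le Ch$. There $\psi=\frac12y^2-h^2v$, so $\xi=hf(-\psi/h^2)$ and $u\cdot\nabla\xi=0$.

\step{Step 1. Estimates as $h\to0$.}
Elliptic estimates for \eqref{eq:v} give $\|v\|_{2,p}\le C_ph^{-1+1/p}$ for $1<p<\infty$. Taking $p=4$ gives $|\nabla v|\le Ch^{-3/4}$. By the chain rule,
\begin{gather*}
\|S(y,\phi)-T\|_{2,p}+\|F(y,\phi)\|_{2,p}\le C_ph,\\
|\xi|\le Ch,\qquad|\nabla\xi|\le C,\qquad|\nabla^2\xi|\le C(h^{-1}+h|\nabla^2v|).
\end{gather*}
Using the support of $\xi$ and interpolating, we get
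\[
\|\om-V'\|_{s,p}=\|\Delta\phi\|_{s,p}\le C_{s,p}\big(h+h^{1+\frac1p-s}\big),\qquad 0\le s\le2.
\]
Moreover $|\Delta\phi|\le Ch$ and $|\nabla\Delta\phi|\le C$, so $\|\Delta\phi\|_{C^{1/2}}\le Ch^{1/2}$. Schauder estimates give $\|\phi\|_{C^2}\le Ch^{1/2}$.

\step{Step 2. Conclusion.}
For small $h$, Lemma \ref{lem:long} gives a steady solution with $\p_y\theta\ge0$. By elliptic estimates, the derivatives of $v$ decay exponentially along with $v$. So the solution converges exponentially to the shear flow $(V,T)$ at both ends.

For $0<a<h^2v(0,0)$, the set $\{|y|\le\delta,\ \psi=-a\}$ is a nonempty compact subset of $\{|y|<\delta\}$. By Sard's theorem, for almost every such $a$ it consists of closed streamlines. In particular the solution is not a shear flow. Finally, Lemma \ref{lem:adm}, Step 1 and a diagonal argument give \eqref{eq:conv}.
\end{proof}

\section{Construction of the trapped core}\label{sec:core}

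The proof of Proposition \ref{prop:core} has three parts.
\begin{itemize}
\item We write \eqref{eq:v} as an equation $\mathcal F_h=0$ that has a limit at $h=0$.
\item We solve the limit equation explicitly.
\item We show that its linearization is onto, and continue the solution to $h>0$.
\end{itemize}

\subsection{The functional setting}
Standard Sturm--Liouville asymptotics give $\mu_j\approx j^2$ for large $j$, $|\varphi_j|\le C$ and $|\varphi_j'|\le Cj$. Also $\|\sum a_j\varphi_j\|_{H^1}^2\approx\sum j^2a_j^2$. Let $N\ge0$ be the number of negative eigenvalues, and write $\mu_j=-k_j^2$ with $k_j>0$ for $j\le N$. Put $\gamma=\frac12\sqrt{\mu_{N+1}}$.

Let $C_\gamma$ be the space of even continuous functions on $\R$ with finite norm $\sup e^{\gamma|x|}|g(x)|$. Let $\mathcal X$ be the same space with values in $H_0^1(I)$. Let $\mathcal Y$ be the space of sequences $(g_j)$ in $C_\gamma$ with finite norm $\sup_jj^{-1/4}\|g_j\|_{C_\gamma}$.

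For $j>N$ define
\[
\mathcal K_jg=K_j*g,\qquad K_j(x)=\frac{e^{-\sqrt{\mu_j}|x|}}{2\sqrt{\mu_j}}.
\]
This operator inverts $-\p_x^2+\mu_j$, and its norm on $C_\gamma$ is at most $2/\mu_j$. For $j\le N$ define
\[
\mathcal K_jg(x)=\int_{|x|}^\infty\frac{\sin k_j(|x|-t)}{k_j}\,g(t)\,dt,\qquad
\ell_j(g)=\int_0^\infty g(t)\cos k_jt\,dt.
\]
Then $\mathcal K_j$ is bounded on $C_\gamma$, and $w=\mathcal K_jg$ solves $-w''+\mu_jw=g$ for $x\ne0$. Since $w'(0+)=\ell_j(g)$, it solves this equation on $\R$ when $\ell_j(g)=0$. These $N$ conditions say that no internal wave is radiated. The operator
\[
\mathcal K:\mathcal Y\to\mathcal X,\qquad \mathcal K(g_j)=\sum_j(\mathcal K_jg_j)(x)\varphi_j(y),
\]
is bounded, because $\sum j^2j^{-4}j^{1/2}<\infty$. For the same reason the series converges in operator norm.

Let $\mathscr F$ be the space of smooth functions on $\R$ that vanish on $(-\infty,t_0]$ for some $t_0>0$. For $v\in\mathcal X$, $f\in\mathscr F$ and small $h\ge0$, set
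\begin{equation}\label{eq:N}
\mathcal N_j(x)=\int_\R f\Big(v(x,h\eta)-\frac{\eta^2}2\Big)\varphi_j(h\eta)\,d\eta
+h^2\int_Iv^2F_2(y,-h^2v)\varphi_j\,dy,
\end{equation}
where $v$ and $\varphi_j$ are extended by zero. For $h>0$ these are the coefficients of the right side of \eqref{eq:v}. Define
\[
\mathcal F_h(v,f)=\big(v-\mathcal K(\mathcal N_j),\ \ell_1(\mathcal N_1),\dots,\ell_N(\mathcal N_N)\big)\in\mathcal X\times\R^N.
\]

\begin{lemma}\label{lem:limit}
Let $\mathcal E\subset\mathscr F$ be a finite-dimensional subspace. On each ball of $\mathcal X\times\mathcal E$, the map $\mathcal F_h$ is $C^1$ for small $h\ge0$, and $\|\mathcal F_h-\mathcal F_0\|_{C^1}\le Ch^{1/4}$.
\end{lemma}

\begin{proof}
On such a ball, the first integrand in \eqref{eq:N} is supported in a fixed compact set of $(x,\eta)$. Since $H_0^1(I)\subset C^{1/2}(I)$, both terms of \eqref{eq:N} are $C^1$ maps into $\mathcal Y$. The second is $O(h^2)$ in $C^1$. For the first, and for its derivative, use that on this compact set
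\[
|w(x,h\eta)-w(x,0)|\le Ch^{1/2}\|w\|_{\mathcal X},\qquad
|\varphi_j(h\eta)-\varphi_j(0)|\le C(jh)^{1/4}. \qedhere
\]
\end{proof}

At $h=0$ we have $\mathcal N_j=\varphi_j(0)\,(\mathcal Af)(v(x,0))$, where
\[
(\mathcal Af)(t)=\int_\R f(t-\eta^2/2)\,d\eta.
\]
The Abel transform $\mathcal A$ maps $\mathscr F$ onto itself, since polar coordinates give $\mathcal A\mathcal AR'=2\pi R$. For $\rho\in C_\gamma$ write $\mathcal B\rho=\mathcal K(\varphi_j(0)\rho)$.

\subsection{A source with no radiation and a single well}

\begin{lemma}\label{lem:source}
There is an even $\rho\in C_c^\infty(\R)$ with $\ell_j(\rho)=0$ for $j\le N$, such that $\Phi=(\mathcal B\rho)(\cdot,0)$ is smooth and
\begin{equation}\label{eq:well}
\Phi>0,\qquad \Phi'<0\ \text{ on }(0,\infty),\qquad \Phi''(0)<0.
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1. Factorization.}
Let $c_j=\varphi_j(0)^2$ and $m(z)=\sum_jc_j/(z+\mu_j)$. By (A2), $m$ has poles with positive residues at $k_N^2<\dots<k_1^2$. It therefore has a zero between any two consecutive ones. If $N\ge1$, it has another zero in $(0,k_N^2)$, because $m(0)>0$ by (A3). Call these $N$ zeros $\kappa_1^2,\dots,\kappa_N^2$, with $\kappa_i>0$. Put
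\[
\Pi_1(z)=\prod_{i\le N}(z-k_i^2),\qquad \Pi_2(z)=\prod_{i\le N}(z-\kappa_i^2),
\]
where empty products equal $1$. For each $j$, partial fractions give
\[
\frac{\Pi_1(z)}{\Pi_2(z)(z+\mu_j)}
=\frac{\Pi_1(-\mu_j)}{\Pi_2(-\mu_j)}\frac1{z+\mu_j}
+\sum_{i\le N}\frac{\Pi_1(\kappa_i^2)}{\Pi_2'(\kappa_i^2)(z-\kappa_i^2)}\frac1{\kappa_i^2+\mu_j}.
\]
Multiply by $c_j$ and sum over $j$. The last sum drops out because $m(\kappa_i^2)=0$, and the first term vanishes for $j\le N$. Hence
\begin{equation}\label{eq:fact}
m(z)\frac{\Pi_1(z)}{\Pi_2(z)}=\sum_{j>N}\frac{\tilde c_j}{z+\mu_j},\qquad
\tilde c_j=c_j\prod_{i\le N}\frac{\mu_j+k_i^2}{\mu_j+\kappa_i^2}\ge0.
\end{equation}
The $\tilde c_j$ are bounded, and by (A3) they are not all zero.

\step{Step 2. The source.}
The $C^1$ function $\sigma_i=-\kappa_i^{-2}(1+\cos\kappa_ix)\mathbf 1_{\{|x|\le\pi/\kappa_i\}}$ satisfies
\[
(-\p_x^2-\kappa_i^2)\sigma_i=\mathbf 1_{\{|x|\le\pi/\kappa_i\}}.
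\]
Take a nonzero even $\sigma_0\in C_c^\infty(\R)$ that is nonincreasing on $(0,\infty)$. Define
\[
\sigma=\sigma_0*\sigma_1*\dots*\sigma_N,\qquad
\rho=\Pi_1(-\p_x^2)\sigma,\qquad g=\Pi_2(-\p_x^2)\sigma.
\]
Then $\hat\rho(k_j)=0$, so $\ell_j(\rho)=0$. The function $g$ is the convolution of $\sigma_0$ with indicators of symmetric intervals. It is therefore nonzero, even, and nonincreasing on $(0,\infty)$. We have $\hat\Phi(k)=m(k^2)\hat\rho(k)$, so \eqref{eq:fact} yields
\[
\Phi=\sum_{j>N}\tilde c_j\,K_j*g.
\]
The series converges with all derivatives, as $\|K_j\|_{L^1}=1/\mu_j$. Each $K_j$ is even, positive and strictly decreasing on $(0,\infty)$. Thus $K_j*g>0$, and for $x>0$,
\begin{align*}
(K_j*g)'(x)&=\int_0^\infty g'(t)\big(K_j(x-t)-K_j(x+t)\big)\,dt<0,\\
(K_j*g)''(0)&=-2\int_0^\infty K_j'g'\,dt<0.
\end{align*}
This proves \eqref{eq:well}.
\end{proof}

\begin{lemma}\label{lem:abel}
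Every even $r\in C_c^\infty(\R)$ equals $(\mathcal Af)(\Phi)$ for some $f\in\mathscr F$.
\end{lemma}

\begin{proof}
A smooth even function is a smooth function of $x^2$ \cite{Whitney}. Write $\Phi=\Phi_1(x^2)$ and $r=r_1(x^2)$. By \eqref{eq:well}, $\Phi_1'<0$ on $[0,\infty)$. Also $\Phi_1\to0$ at infinity. So $r_1\circ\Phi_1^{-1}$ is smooth on $(0,\Phi(0)]$ and vanishes near $0$. Extend it to an element of $\mathscr F$ and use that $\mathcal A$ is onto.
\end{proof}

Let $v_0=\mathcal B\rho$. Choose $f_0\in\mathscr F$ so that $R_0=\mathcal Af_0$ satisfies $R_0(\Phi)=\rho$. Then
\[
\mathcal F_0(v_0,f_0)=0,\qquad v_0(0,0)=\Phi(0)>0.
\]

\subsection{The linearized equation}

\begin{lemma}\label{lem:onto}
There is a finite-dimensional subspace $\mathcal E\subset\mathscr F$ containing $f_0$ such that $D\mathcal F_0(v_0,f_0):\mathcal X\times\mathcal E\to\mathcal X\times\R^N$ has a bounded right inverse.
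\end{lemma}

\begin{proof}
The derivative in the direction $(w,f)\in\mathcal X\times\mathscr F$ is
\[
\Big(w-\mathcal Br,\ \big(\varphi_j(0)\ell_j(r)\big)_{j\le N}\Big),\qquad
r=R_0'(\Phi)\,w(\cdot,0)+(\mathcal Af)(\Phi).
\]
The function $R_0'(\Phi)$ has compact support. By the Arzel\`a--Ascoli theorem, each $\mathcal K_j$ is compact on the functions of $C_\gamma$ supported in a fixed interval; here we use $\sqrt{\mu_j}>\gamma$ for $j>N$. Hence $w\mapsto\mathcal B(R_0'(\Phi)w(\cdot,0))$ is compact. So $D_v\mathcal F_0(v_0,f_0)$ is Fredholm.

We claim that the full derivative has dense range on $\mathcal X\times\mathscr F$. Let $(w_1,a)\in\mathcal X\times\R^N$. By (A2) and the independence of the functions $\cos k_jx$, there is an even $r_1\in C_c^\infty(\R)$ with $\varphi_j(0)\ell_j(r_1)=a_j$ for $j\le N$. Put $w=w_1+\mathcal Br_1$. The function $r_1-R_0'(\Phi)w(\cdot,0)$ is even, continuous and compactly supported. By Lemma \ref{lem:abel}, it is a limit in $C_\gamma$ of functions $(\mathcal Af)(\Phi)$. The corresponding $r$ tend to $r_1$, so the images of $(w,f)$ tend to $(w_1,a)$. This proves the claim.

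The range of $D_v\mathcal F_0(v_0,f_0)$ is closed and has finite codimension. By the claim, finitely many directions $f$ complete it to the whole space. Let $\mathcal E$ be spanned by these and $f_0$. The derivative is then a surjective Fredholm operator on $\mathcal X\times\mathcal E$, so it has a bounded right inverse.
\end{proof}

\subsection{Conclusion of the proof}
Let $\mathcal R$ be this right inverse, and consider
\[
\mathcal T_h(z)=z-\mathcal F_h\big((v_0,f_0)+\mathcal Rz\big),\qquad z\in\mathcal X\times\R^N.
\]
We have $\mathcal T_0(0)=0$ and $D\mathcal T_0(0)=0$. By Lemma \ref{lem:limit}, for small $h$ the map $\mathcal T_h$ is a contraction of a fixed small ball. Its fixed point has size $O(h^{1/4})$. It gives a zero $(v,f)$ of $\mathcal F_h$ that tends to $(v_0,f_0)$ in $\mathcal X\times\mathcal E$ as $h\to0$.

The coefficients $v_j$ of $v$ satisfy $-v_j''+\mu_jv_j=\mathcal N_j$ on $\R$. Both $v$ and the right side of \eqref{eq:v} lie in $L^2(\Om)$. So $v\in H^2\cap H_0^1(\Om)$ solves \eqref{eq:v}, and it is smooth by elliptic regularity. The remaining assertions of Proposition \ref{prop:core} follow from $(v,f)\to(v_0,f_0)$. \qed

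\section{Periodic waves: modification of the construction}\label{sec:per}

Periodic waves need no added core. We use the theorem of Crandall and Rabinowitz \cite{CR} in the following form. Let $\mathcal G(\lambda,z)$ be a smooth map between Banach spaces, defined near $(0,0)$, with $\lambda\in\R$ and $\mathcal G(\lambda,0)=0$. Suppose that $D_z\mathcal G(0,0)$ has kernel $\R z_*\neq\{0\}$, and closed range of codimension one not containing $\p_\lambda D_z\mathcal G(0,0)z_*$. Then $\mathcal G$ has a curve of zeros with $\lambda\to0$ and $z=\ep z_*+o(\ep)$ as $\ep\to0$.

\begin{proof}[Proof of Theorem \ref{thm:per}]
\step{Step 1. The equation.}
Take a profile from Lemma \ref{lem:tune} for which $-1$ is an eigenvalue on $I$. Let $k$ be the largest integer such that $-k^2$ is an eigenvalue, and let $\varphi$ be its eigenfunction. Put $K=\{y\in\operatorname{int}I:y>\max Z+d\}$. The function $\varphi^2/V^2$ tends to zero at the upper end of $K$ and is not identically zero on $K$. So some $q\in C_c^\infty(K)$ satisfies
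\begin{equation}\label{eq:trans}
\int q'\varphi^2V^{-2}\,dy\ne0.
\end{equation}
For small $\lambda$ the profile $(V,T+\lambda q)$ is flat. Let $F_\lambda$ be its nonlinearity \eqref{eq:F}.

Let $g_1,g_2$ be a basis of solutions of $g''=Qg$. Put $b_i=\zeta_0g_i$, where $\zeta_0\in C_c^\infty(K)$ is nonnegative and nonzero. The matrix $(\int b_ig_j)$ is positive definite. For $a\in\R^2$ define
\[
\mathcal G(\lambda,\phi,a)=\Delta\phi-F_\lambda(y,\phi)-\sum_{i=1}^2a_ib_i(Y(y,\phi)),
\]
where the sum is taken to be zero near $Z$. The sum is constant along streamlines, so it can serve as $\xi$ in Lemma \ref{lem:long}. Its role is to keep the change in the mean flow localized.

We work with functions that are even and $2\pi/k$-periodic in $x$. The target space is $L^2$ of a period cell, with weight $\cosh(y/2)$ multiplying the function. The space for $\phi$ is $H^2\cap H_0^1$ with the same weight. Under (H1) we also require the derivative of the $x$-average of $\phi$ to vanish on $\p I$. Since $H^2\subset L^\infty$, the map $\mathcal G$ is smooth near the origin. We have $\mathcal G(\lambda,0,0)=0$, and the linearization at the origin is
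\[
(\phi,a)\mapsto\Delta\phi-Q\phi-a_1b_1-a_2b_2.
\]

\step{Step 2. The $x$-average.}
We claim that the linearization is an isomorphism on functions of $y$ alone, together with $a$. It suffices to show that $\phi''-Q\phi=r$ has a solution in our space exactly when $\int rg_1=\int rg_2=0$, and that this solution is unique. The two conditions then determine $a$.

Necessity follows by integration by parts. For sufficiency, let $H(\cdot,t)$ solve $g''=Qg$ with $g(t)=0$ and $g'(t)=1$. As a function of $t$, $H$ is a combination of $g_1$ and $g_2$. So a solution is
\[
\phi(y)=\int_{t<y}H(y,t)r(t)\,dt=-\int_{t>y}H(y,t)r(t)\,dt.
\]
Under (H1) it has zero Cauchy data at both ends, and it is the only such solution. Under (H2) we have $Q\in L^1$, so Gronwall's inequality gives $|H|+|\p_yH|\le Ce^{|y-t|/4}$. We use the first formula for $y<0$ and the second for $y>0$. Young's inequality then puts $\phi$ in the weighted space. By Gronwall's inequality again, a nonzero homogeneous solution obeys $|g|+|g'|\ge C^{-1}e^{-|y|/4}$. This gives uniqueness.

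\step{Step 3. The other modes.}
On functions with zero $x$-average, $\Delta$ is an isomorphism between our spaces. Under (H2) this holds because all frequencies are at least $1>\frac12$. Multiplication by $Q$ is compact, so $\Delta-Q$ has index zero. By the choice of $k$, its kernel is spanned by $\varphi(y)\cos kx$. Under (H2) this function decays like $e^{-k|y|}$, so it does belong to the space. By symmetry, the range is the $L^2$-orthogonal complement of $\varphi\cos kx$. The $\lambda$-derivative of the linearization is multiplication by $q'/V^2$. Thus \eqref{eq:trans} is the transversality condition.

\step{Step 4. Conclusion.}
We obtain zeros of $\mathcal G$ with $\phi=\ep\varphi\cos kx+o(\ep)$ and $(\lambda,a)\to0$. By elliptic bootstrapping, $\cosh(y/2)\phi\to0$ in every $H^m$ of a period cell. Lemma \ref{lem:long} gives smooth non-shear steady solutions with $\p_y\theta\ge0$. They converge to the shear flow $(V,T)$ in every norm $\|\cdot\|_{s,p}$.

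The pressure is periodic as well. Indeed, $P(x+2\pi,y)-P(x,y)$ is constant and equals $-\int_0^{2\pi}u_2\p_yu_1\,dx$. This vanishes on a wall, or in the limit $y\to\infty$. A diagonal argument along the approximating sequence finishes the proof. If $U$ is affine then $V=U$, which gives the last assertion.
\end{proof}

\section{Rigidity: non-existence}\label{sec:rig}

Both rigidity theorems rest on one identity. For a steady solution with $u\in C^1$ and $\theta$ continuous, incompressibility and the momentum equation give
\[
u_1\nabla u_2-u_2\nabla u_1=(u\cdot\nabla u_2,\,-u\cdot\nabla u_1)=(\theta-\p_yP,\ \p_xP).
\]
Hence, in the sense of distributions,
\begin{equation}\label{eq:div}
\Div(u_1\nabla u_2-u_2\nabla u_1)=\p_x\theta.
\end{equation}
In particular, a solution is a shear flow on any open set where $u_2=0$.

Where $u\ne0$, write locally $u=\pm|u|(\cos\alpha,\sin\alpha)$. The vector field in \eqref{eq:div} is $|u|^2\nabla\alpha$. If $\theta\in C^1$, we obtain
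\begin{equation}\label{eq:angle}
\Delta\alpha+\frac{\nabla|u|^2}{|u|^2}\cdot\nabla\alpha=\frac{\p_x\theta}{|u|^2}.
\end{equation}
So $\Delta\alpha$ is continuous and $\alpha\in H^2_{\rm loc}$. Since $u\cdot\nabla\theta=0$, we also have $|\p_x\theta|=|\nabla\theta||\sin\alpha|$.

\subsection{Non-existence near one critical point}
We need two unique continuation lemmas. The first applies away from stagnation.

\begin{lemma}\label{lem:prop}
Let $(u,\theta)$ be a $C^1$ steady solution on a connected open set where $u\ne0$. If $u_2$ vanishes on a nonempty open subset, then $u_2\equiv0$.
\end{lemma}

\begin{proof}
Take a small disc centered at a limit point of the interior of $\{u_2=0\}$. In this disc we can choose $\alpha$ to vanish on an open subset. By \eqref{eq:angle}, $|\Delta\alpha|\le C(|\alpha|+|\nabla\alpha|)$. An $H^2_{\rm loc}$ solution of this inequality that vanishes on an open subset of a disc vanishes identically \cite{Aronszajn}. So the interior of $\{u_2=0\}$ is relatively closed.
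\end{proof}

The second lemma applies at the critical level. It assumes only first order vanishing there.

\begin{lemma}\label{lem:uc}
For every $J>0$ there is $\ep>0$ with the following property. Let $B_r^+=\{x^2+y^2<r^2,\ y>0\}$, and let $w\in H^2_{\rm loc}(B_r^+)$ satisfy
\[
|w|+y|\nabla w|\le Cy,\qquad |y^2\Delta w+Jw|\le\ep\,(|w|+y|\nabla w|).
\]
Then $w=0$ in $B_{r'}^+$ for some $r'>0$.
\end{lemma}

\begin{proof}
For functions of $(t,\eta)\in\R\times(0,\infty)$ write
\[
\mathcal P=\eta^2\Delta+J,\qquad [g]=|g|+\eta|\nabla g|,\qquad \|g\|^2=\iint g^2\,\frac{dt\,d\eta}\eta.
\]
Since $J>0$, we can fix $\tau_0\in(\frac12,1)$ with $\tau_0^2-\tau_0+J>0$.

\step{Step 1. A Carleman estimate.}
We claim that
\begin{equation}\label{eq:carl}
\|\eta^{-\tau}[g]\|\le C_J\|\eta^{-\tau}\mathcal Pg\|\qquad\text{for all }\tau\ge\tau_0,
\end{equation}
whenever $g\in H^2_{\rm loc}$ and both sides are finite. First let $g$ be smooth with compact support. Put $\eta=e^\sigma$ and $g=\eta^\tau G$. Then
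\[
\eta^{-\tau}\mathcal Pg=\mathcal SG+\beta G_\sigma,\qquad \mathcal S=\p_\sigma^2+e^{2\sigma}\p_t^2+b,
\]
where $\beta=2\tau-1$ and $b=\tau^2-\tau+J$. For $\tau\ge\tau_0$ we have $\beta\ge C_J^{-1}$ and $b\ge C_J^{-1}\tau^2$. Integration by parts gives $\langle\mathcal SG,G_\sigma\rangle=\|e^\sigma G_t\|^2$. With $M=\|\eta^{-\tau}\mathcal Pg\|$, it follows that
\[
M^2=\|\mathcal SG\|^2+\beta^2\|G_\sigma\|^2+2\beta\|e^\sigma G_t\|^2.
\]
Consequently
\[
b\|G\|^2=\langle\mathcal SG,G\rangle+\|G_\sigma\|^2+\|e^\sigma G_t\|^2\le M\|G\|+C_JM^2.
\]
So $\tau\|G\|+\|G_\sigma\|+\|e^\sigma G_t\|\le C_JM$, which proves \eqref{eq:carl}. For general $g$, multiply by a cutoff function of $(t/R,\sigma/R)$ and mollify. We only need the case where $\eta$ is bounded on the support of $g$. The commutator of the cutoff with $\mathcal P$ is then $O([g]/R)$, and we let $R\to\infty$.

From now on $C_J\ge1$ is the constant in \eqref{eq:carl}, and $\ep=1/(16C_J)$.

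\step{Step 2. Localization.}
The conformal map
\[
x+iy=r\tanh\frac{t+i\eta}2=r\,\frac{\sinh t+i\sin\eta}{\cosh t+\cos\eta}
\]
takes $\R\times(0,\frac\pi2)$ onto $B_r^+$. Its derivative has modulus $y/\sin\eta$. Thus $y^2\Delta w$ becomes $\sin^2\eta\,\Delta w$, and $y|\nabla w|$ becomes $\sin\eta\,|\nabla w|$. If $\eta_0$ is small, then for $\eta\le2\eta_0$,
\[
[w]\le C\eta e^{-|t|},\qquad |\mathcal Pw|\le2\ep[w].
\]
Let $g$ be $w$ times a cutoff in $\eta$, with values in $[0,1]$, equal to $1$ for $\eta\le\eta_0$ and to $0$ for $\eta\ge2\eta_0$. Then
\[
|\mathcal Pg|\le2\ep[g]+E,\qquad E=Ce^{-|t|}\mathbf 1_{\{\eta_0\le\eta\le2\eta_0\}}.
\]
Moreover $\|\eta^{-\tau_0}[g]\|<\infty$, because $\tau_0<1$.

\step{Step 3. Iteration.}
Suppose that $\|\eta^{-\tau}[g]\|<\infty$ for some $\tau\ge\tau_0$. For $a>0$ let $\Lambda=(\eta+a)^{-\ep}$, a bounded function. It satisfies $\eta|\Lambda'|\le\ep\Lambda$ and $\eta^2|\Lambda''|\le2\ep\Lambda$. Hence $\Lambda[g]\le2[\Lambda g]$, and
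\[
|\mathcal P(\Lambda g)|\le4\ep\Lambda[g]+\Lambda E\le8\ep[\Lambda g]+\Lambda E.
\]
Apply \eqref{eq:carl} to $\Lambda g$, absorb the first term, and let $a\to0$. By monotone convergence,
\[
\|\eta^{-\tau-\ep}[g]\|\le4C_J\|\eta^{-\tau-\ep}E\|\le C\eta_0^{-\tau-\ep},
\]
with $C$ independent of $\tau$. By induction, $\|(\eta_0/\eta)^\tau g\|\le C$ for $\tau=\tau_0+n\ep$ and all $n\ge1$. So $w=0$ for $\eta<\eta_0$. This region contains a half-disc centered at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
By translation and \eqref{eq:scal}, assume that $c=0$, $z_0=0$ and $\p_yu_1(0)=1$. Put $J=\p_y\theta(0)>0$.

\step{Step 1. The point lies on a horizontal stagnation line.}
Near the origin, $(x,\theta)$ are $C^1$ coordinates. Since $u\cdot\nabla\theta=0$, we have $\psi=\Psi_0(\theta)$ with $\Psi_0\in C^1$. Thus
\[
u=\Psi_0'(\theta)\,(\p_y\theta,-\p_x\theta).
\]
As $u_1(0)=0$, the velocity vanishes on the level curve of $\theta$ through the origin.

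Let $z_1$ lie on this curve. As $r\to0$, the fields $u^r(z)=r^{-1}u(z_1+rz)$ converge in $C^1_{\rm loc}$ to a linear field $\bar u$. By \eqref{eq:div},
\[
\Div(u_1^r\nabla u_2^r-u_2^r\nabla u_1^r)=(\p_x\theta)(z_1+rz).
\]
In the limit we get $\p_x\theta(z_1)=\bar u_1\Delta\bar u_2-\bar u_2\Delta\bar u_1=0$. So the curve is a segment of $\{y=0\}$.

\step{Step 2. The angle vanishes.}
Here $o(1)$ refers to $(x,y)\to0$. By Step 1 and incompressibility, $\p_xu=0$ and $\p_yu_2=0$ at the origin. Integrating from $y=0$ gives $u_1=y(1+o(1))$ and $u_2=y\,o(1)$. For $y\ne0$ let $\alpha=\arctan(u_2/u_1)$. Then
\begin{gather*}
|\alpha|+|y||\nabla\alpha|=o(1),\qquad \frac{\nabla|u|^2}{|u|^2}=\frac{2e_2+o(1)}y,\\
\p_x\theta=-\p_y\theta\,\tan\alpha=-(J+o(1))\alpha.
\end{gather*}
So \eqref{eq:angle} becomes
\[
|y^2\Delta\alpha+2y\p_y\alpha+J\alpha|\le o(1)\,(|\alpha|+|y||\nabla\alpha|).
\]
For $w=y\alpha$ we have
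\[
y^2\Delta w+Jw=y\,(y^2\Delta\alpha+2y\p_y\alpha+J\alpha),\qquad y^2|\nabla\alpha|\le|w|+|y||\nabla w|.
\]
Lemma \ref{lem:uc} therefore applies to $w(x,y)$ and to $w(x,-y)$ on a small half-disc. Hence $u_2=0$ near the origin.

\step{Step 3. Conclusion.}
By Lemma \ref{lem:prop}, $u_2=0$ on each component of $\{u\ne0\}$ whose closure contains $z_0$. Since $D$ is connected and $u(z_0)=0$, every component of $\{u\ne0\}$ has a stagnation point of $D$ on its boundary. If all stagnation points satisfy \eqref{eq:crit}, it follows that $u_2\equiv0$ in $D$.
\end{proof}

\subsection{Non-existence in the Sobolev scale}
It remains to show that a wave close to $(U,\Theta)$ in $d_{s,p}$ has points at which Theorem \ref{thm:loc} applies.

\begin{proof}[Proof of Theorem \ref{thm:sob}]
Since $sp>2$, the function $\theta$ is continuous. It lies in $W^{1,p}_{\rm loc}$ and satisfies $u\cdot\nabla\theta=0$ almost everywhere. It is therefore constant along the trajectories of the $C^1$ field $u$.

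Call $x$ \emph{good} if $\theta(x,\cdot)$ is $C^1$. By \eqref{eq:slice} and the embedding $W^{s,p}(I)\subset C^1(I)$, almost every $x$ is good. For the same reason, if $\ep$ is small, some good $x_0$ satisfies
\begin{equation}\label{eq:mono}
\p_y\theta(x_0,\cdot)>0\quad\text{on }I.
\end{equation}
For small $\ep$, the set $\{u_1=0\}$ consists of one $C^1$ graph over $\R$ for each point of $Z$, and $\p_yu_1\ne0$ on these graphs. Off the graphs, $(x,\psi)$ are local coordinates and $\theta$ is locally a function of $\psi$. Restricting to a good line shows that this function is $C^1$. So $\theta\in C^1$ on $\{u_1\ne0\}$.

Fix one graph $y=y_*(x)$ and let $z_0=(x_0,y_*(x_0))$. Replacing $u$ by $-u$ if necessary, assume that $\p_y^2\psi(z_0)>0$, and normalize $\psi(z_0)=0$. Choose a small closed rectangle centered at $z_0$ on which $\p_y^2\psi>0$. Make it so narrow that the graph crosses it from side to side, and that $\psi\ge e_0>0$ on its top and bottom. Steps 1--3 take place in this rectangle. Put
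\[
\psi_*(x)=\psi(x,y_*(x))=\min_y\psi(x,y).
\]
For $\psi_*(x)\le e<e_0$, the equation $\psi(x,y)=e$ has solutions $y_-(x,e)\le y_*(x)\le y_+(x,e)$, which are continuous in $(x,e)$. Over any interval where $\psi_*<e$, the graphs of $y_\pm(\cdot,e)$ are trajectories.

\step{Step 1. $\psi_*\le0$.}
Otherwise $\psi_*$ takes some value $e\in(0,e_0)$. Let $x_1$ be a point nearest to $x_0$ with $\psi_*(x_1)=e$. The two graphs $y_\pm(\cdot,e)$ meet above $x_1$. By continuity of $\theta$,
\[
\theta(x_0,y_+(x_0,e))=\theta(x_1,y_*(x_1))=\theta(x_0,y_-(x_0,e)).
\]
This contradicts \eqref{eq:mono}.

\step{Step 2. $\psi_*\equiv0$.}
By Step 1, $\theta(x,y_\pm(x,e))$ is independent of $x$ for $0<e<e_0$, and by continuity also for $e=0$. Since $\psi(x_0,\cdot)$ vanishes to second order at $y_*(x_0)$, we have $y_+(x_0,e)-y_+(x_0,0)\ge C^{-1}\sqrt e$. With \eqref{eq:mono}, this gives for every $x$
\begin{equation}\label{eq:sqrt}
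\theta(x,y_+(x,e))-\theta(x,y_+(x,0))\ge C^{-1}\sqrt e.
\end{equation}
If $\psi_*<0$ somewhere, then $\psi_*(x)<0$ at a good $x$. There $\p_y\psi(x,y_+(x,0))>0$, so $y_+(x,e)-y_+(x,0)=O(e)$. The left side of \eqref{eq:sqrt} is then $O(e)$, a contradiction.

\step{Step 3. $\theta$ is $C^1$ near $z_0$.}
By Step 2, both $\psi$ and $\nabla\psi$ vanish on the graph. Consider the continuous function $\sigma=\sgn(y-y_*)\sqrt{2\psi}$. Write $y_t=y_*+t(y-y_*)$. Off the graph, Taylor's formula gives
\[
\nabla\sigma=\frac{\nabla\psi}\sigma
=\frac{\int_0^1\p_y\nabla\psi(x,y_t)\,dt}{\big(2\int_0^1(1-t)\p_y^2\psi(x,y_t)\,dt\big)^{1/2}}.
\]
The right side is continuous across the graph. So $\sigma\in C^1$, and $\p_y\sigma>0$. By Step 2, $\theta$ is a function of $\sigma$ near $z_0$. This function is $C^1$ because $x_0$ is good.

\step{Step 4. Conclusion.}
The pressure is $C^1$ by the momentum equation, and \eqref{eq:crit} holds at $z_0$. Theorem \ref{thm:loc} gives $u_2=0$ near $z_0$. This applies to each of the graphs, and every component of $\{u_1\ne0\}$ is a band bounded by at least one of them. By Lemma \ref{lem:prop}, $u_2=0$ on every band. Hence $u_2\equiv0$, and the wave is a shear flow.
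\end{proof}

\end{document}
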